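\documentclass[a4paper,UKenglish]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{c}}^\infty}
\newcommand{\Ci}{\mathcal{C}^\infty}
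\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Ou}{\Ord^{\mathrm{u}}}
\newcommand{\StQ}{\St_{\bar Q}^G}
\newcommand{\IndQ}{\Ind_{\bar Q}^G}
\newcommand{\ia}{\mathrm{i}_\alpha}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Steinberg representations and corestriction]{Extensions of generalised Steinberg representations via corestriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a connected reductive group $G$ over a non-archimedean local field of residue characteristic $p$, parabolic subgroups $P=LU \subseteq Q$, and a commutative ring $R$ in which $p$ is nilpotent.
Hauseux, Schmidt, and Sorensen showed that for $R$ artinian, extending admissible representations from $L$ to $G$ and twisting them by the generalised Steinberg representation attached to $Q$ preserves $\Hom$ and $\Ext^1$.
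We give an elementary proof, with no higher ordinary parts, no induction on the rank, and no distinction according to the characteristic of the field.
It applies to all smooth representations and to every such ring $R$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a non-archimedean local field, $p$ is the characteristic of its residue field, and $G=\Gb(F)$ for a connected reductive $F$-group $\Gb$.
In the classification of Abe, Henniart, Herzig, and Vignéras (\cite{AHHV}), an irreducible admissible mod $p$ representation of $G$ is built by extending a supersingular representation to a larger Levi subgroup, twisting by a generalised Steinberg representation, and inducing.
Hauseux, Schmidt, and Sorensen (\cite{HSS}) proved that extending and twisting preserves morphisms, extensions, and deformations.
The purpose of this article is to give a simpler proof of their theorem.

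Representations are smooth and have coefficients in a commutative ring $R$; those of $G$ form the abelian category $\Mod_G^\infty(R)$, in which $\Ext_G^1$ is computed.
Take parabolic subgroups $P=LU \subseteq Q=MN$ of $G$ with $L \subseteq M$, and let $H$ be the smallest normal subgroup of $G$ containing $U$.
Then $L/(L \cap H) \simeq G/H$, so that a representation $\sigma$ of $L$ trivial on $L \cap H$ is the same thing as a representation of $G$ trivial on $H$.
We use the same letter for both, and for their restrictions.
With a bar indicating opposite parabolic subgroups, the functor in question is
\begin{equation*}
\StQ : \Mod_{L/(L \cap H)}^\infty(R) \to \Mod_G^\infty(R), \qquad
\sigma \mapsto \frac{\IndQ(\sigma)}{\sum_{Q' \supsetneq Q} \Ind_{\bar Q'}^G(\sigma)} \simeq \StQ(R) \otimes_R \sigma.
\end{equation*}

\subsection*{Results}

Suppose that $p$ is nilpotent in $R$.
We show that $\StQ$ is fully faithful (Corollary \ref{coro:FF}) and that it induces an $R$-linear isomorphism
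\begin{equation*}
\Ext_{L/(L \cap H)}^1(\sigma',\sigma) \iso \Ext_G^1(\StQ(\sigma'),\StQ(\sigma))
\end{equation*}
for all $\sigma$ and $\sigma'$ (Proposition \ref{prop:Ext}).
For $R$ artinian and $\sigma,\sigma'$ admissible, this isomorphism is the main result of \cite{HSS} (Proposition 8 there).
Their results on continuous representations and deformations follow, again without admissibility (Propositions \ref{prop:cont} and \ref{prop:Def}).

The proof in \cite{HSS} is an induction on the corank of $Q$.
It uses the ordinary parts and the Jacquet modules of $\StQ(\sigma)$, as determined in \cite{AHV}.
When $F$ has characteristic $0$, it also needs Emerton's higher ordinary parts (\cite{Em2}) and their computation on Bruhat cells (\cite{JHD}); when $F$ has characteristic $p$, it needs the exactness theorem of \cite{JHE}.
Related later work likewise goes through derived functors (\cite{CDHN,Hey,HMS}).

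Three observations replace these tools.
First, the Hecke operator defining ordinary parts can be attached to an element of $H$.
Only its generalised eigenspace for the eigenvalue $1$ then matters, and no finiteness assumption is required.
Second, on each Bruhat cell contributing to $\StQ(\sigma)$, the stabilisers in $N$ are either trivial or built from at least two root subgroups.
In the second case corestriction kills $\Hr^1$, by a short argument about pro-$p$ groups (Lemma \ref{lemm:cor}).
Third, a morphism $\IndQ(\eta) \to \pi$ onto a given extension $\pi$ can be shown to factor through $\StQ(\eta)$ by one application of the snake lemma for each simple root, with no induction and no Jacquet modules.

The plan of taking ordinary parts and inducing back is that of \cite{HSS}, and the absence of the cells with one-dimensional stabilisers is also what underlies \cite[Proposition 6]{HSS}.
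Sections \ref{sec:Ord} and \ref{sec:Bruhat} contain variants of known results, credited there and proved in full.
For the main result we quote only structure theory (\cite[§~21]{Bor}, \cite[§~3]{BT}, \cite[§~II]{AHHV}) and the basic cohomology of profinite groups (\cite[Chapter I]{NSW}).

\subsection*{Notations}

Choose a maximal split torus $S \subseteq L$, with centraliser $Z$, and a minimal parabolic subgroup $B=ZU_B \subseteq P$.
Let $W$ be the Weyl group, with its length $\ell$ and Bruhat order $\leq$, and let $\Phi \supseteq \Phi^+ \supseteq \Delta$ be the sets of reduced, positive reduced, and simple roots.
The root subgroup of $\beta$ is $U_\beta$ (it contains $U_{2\beta}$ if $2\beta$ is a root).
A standard parabolic subgroup $Q'=M'N'$ determines $\Delta_{M'}$, $W_{M'}$, and a partition $\Phi^+=\Phi_{M'}^+ \sqcup \Phi_{N'}$.
The standard parabolic subgroup attached to $J \subseteq \Delta$ is $P_J$; when $J=\Delta_M \sqcup \{\alpha\}$ we call it $Q_\alpha=M_\alpha N_\alpha$.
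The symbols $\Ci$ and $\Cc$ stand for locally constant functions, with compact support in the second case.

We realise $\IndQ(\rho)$ as the module of locally constant functions $f : G \to \rho$ with $f(gm\bar n)=m^{-1}f(g)$ for $m \in M$ and $\bar n \in \bar N$, on which $G$ acts by left translation.
The projection $\IndQ(\sigma) \to \StQ(\sigma)$ is denoted by $\pr_\sigma$.
Its kernel is the sum of the $\Ind_{\bar Q_\alpha}^G(\sigma)$ for $\alpha \in \Delta \setminus \Delta_M$.

\section{\texorpdfstring{Extension from $L$ to $G$}{Extension from L to G}} \label{sec:H}

The ring $R$ is arbitrary in this section.
For $\beta \in \Delta$, let $G_\beta$ be the group generated by $U_\beta$ and $U_{-\beta}$.
We use the following two facts (\cite[II.5 Proposition and Corollary, II.6 Proposition]{AHHV}).
\begin{itemize}
\item[(a)] In the simply connected cover of the derived group of $\Gb$, take the product of the isotropic almost $F$-simple factors whose simple roots do not all lie in $\Delta_L$.
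Then $H$ is the image of its group of $F$-points.
Moreover, $\bar U \subseteq H$ and $G=LH$.
\item[(b)] The group $L \cap H$ is generated, as a normal subgroup of $L$, by the groups $Z \cap G_\beta$ for $\beta \in \Delta \setminus \Delta_L$.
\end{itemize}
As $U \times L \times \bar U \to G$ is an open embedding, (a) gives the isomorphism of topological groups $L/(L \cap H) \simeq G/H$ used in the introduction.

Fix a uniformiser $\varpi$ of $F$.
For $Q'=M'N' \supseteq P$, put
\begin{equation*}
z_{Q'} \coloneqq \prod_{\beta \in \Phi_{N'}} \beta^\vee(\varpi) \in S.
\end{equation*}
By (a), \emph{this element lies in $H$}.
For $\alpha \in \Delta$, the valuation of $\alpha(z_{Q'})$ is $2-\sum_{\beta \in \Phi_{M'}^+} \langle \alpha,\beta^\vee \rangle$, which is zero if $\alpha \in \Delta_{M'}$ and positive otherwise.
Hence $z_{Q'}$ is central in $M'$, conjugation by $z_{Q'}$ contracts $N'$, and conjugation by $z_{Q'}^{-1}$ contracts $\bar N'$, uniformly on compact subsets.

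\begin{lemm} \label{lemm:glue}
Let $\sigma,\sigma'$ be representations of $G/H$ and $0 \to \sigma \to \eta \to \sigma' \to 0$ be an exact sequence of representations of $M$.
Suppose that for each $\alpha \in \Delta \setminus \Delta_M$, the action of $M$ on $\eta$ is extended to a smooth action of $M_\alpha$ for which the sequence is equivariant.
Then the actions of $M$ and of all the $M_\alpha$ come from a single smooth action of $G/H$, for which the sequence is equivariant.
\end{lemm}

\begin{proof}
Let $M'$ be $M$ or one of the $M_\alpha$, and let $\beta \in \Delta_{M'} \setminus \Delta_L$.
The group $M' \cap H$ acts on $\eta$ through the commutative group $1+\Hom_R(\sigma',\sigma)$, and it contains $z_P$ and $U_{\pm\beta}$.
So $u \in U_{\pm\beta}$ acts in the same way as $z_P^juz_P^{-j}$, which tends to $1$ as $j \to \pm\infty$.
By smoothness, $G_\beta$ acts trivially.

Every $\beta \in \Delta \setminus \Delta_L$ occurs for some $M'$, so $L \cap H$ acts trivially by (b).
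The sequence is therefore one of representations of $L/(L \cap H) \simeq G/H$.
The resulting action of $M'$ is the given one, since the two agree on $L$ and on the $G_\beta$ for $\beta \in \Delta_{M'} \setminus \Delta_L$, and these groups generate $M'$.
\end{proof}

\section{Parabolic induction and ordinary parts} \label{sec:Ord}

The ring $R$ is still arbitrary.
We set up the part that we need of Emerton's functor of ordinary parts and of its adjunction property (\cite{Em1}, \cite{Vig}; compare also the sheaf-theoretic argument of \cite[§~3]{HMS}).
Since $Q$ is any parabolic subgroup containing $P$, everything applies equally to any $Q' \supseteq Q$.

Write $z \coloneqq z_Q$.
Every compact subset of $U_B$ lies in a compact open subgroup, which is pro-$p$.
It even lies in a compact open subgroup $\Gamma$ with $z\Gamma z^{-1} \subseteq \Gamma$, because the conjugates of a compact open set by the $z^j$, $j \geq 0$, have relatively compact union and so generate such a subgroup.
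In particular we may fix a compact open subgroup $N_0$ of $N$ such that the groups $N_j \coloneqq z^jN_0z^{-j}$ decrease with $j \in \Z$.
They form a basis of neighbourhoods of $1$ in $N$.

For a representation $\pi$ of $N\langle z \rangle$, the Hecke operator is the composite
\begin{equation*}
T : \Hr^i(N_0,\pi) \xrightarrow{z} \Hr^i(N_1,\pi) \xrightarrow{\cor} \Hr^i(N_0,\pi).
\end{equation*}
It commutes with the maps in long exact cohomology sequences, and $T^j=\cor_{N_j}^{N_0} \circ z^j$.
In degree $0$ we have $Tv=\sum_{n \in N_0/N_1} nzv$.

Let $\rho$ be a representation of $M$.
The functions in $\IndQ(\rho)$ supported in the open subset $\Omega \coloneqq N\bar Q/\bar Q$ of $G/\bar Q$ form a $Q$-subrepresentation, which we identify with $\Cc(N,\rho)$.
It is spanned by the functions $[C,x]$ equal to $x \in \rho$ on a compact open subset $C \subseteq N$ and to $0$ on the rest of $N$.
For $n \in N$ and $m \in M$,
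\begin{equation*}
n[C,x]=[nC,x] \quad \text{and} \quad m[C,x]=[mCm^{-1},mx].
\end{equation*}
When $\rho=R$ we write $1_C$ for $[C,1]$.

Call a vector \emph{unipotent} for an operator $t$ if it is killed by a power of $t-1$.
Given a representation $\pi$ of $G$, let $M$ act on $\Hom_N(\Cc(N,R),\pi)$ by $(m\varphi)(f)=m\varphi(m^{-1}f)$, and put
\begin{equation*}
\Ou_Q(\pi) \coloneqq \{\varphi \in \Hom_N(\Cc(N,R),\pi) \mid \varphi \text{ is $z$-unipotent}\}.
\end{equation*}
This submodule is $M$-stable, and $\Ou_Q$ is left exact.

\begin{lemm} \label{lemm:ev}
The map $\varphi \mapsto \varphi(1_{N_0})$ is an isomorphism from $\Ou_Q(\pi)$ onto the module of $T$-unipotent vectors of $\pi^{N_0}$.
The action of $M$ on $\Ou_Q(\pi)$ is smooth.
\end{lemm}

\begin{proof}
We have $(z\varphi)(1_{N_0})=z\varphi(1_{N_{-1}})=T\varphi(1_{N_0})$, so $v \coloneqq \varphi(1_{N_0})$ is $T$-unipotent.
The operator $T$ is invertible on the module of such vectors, and $\varphi$ is recovered from $v$ by
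\begin{equation*}
\varphi(1_{nN_j})=nz^jT^{-j}v \qquad (n \in N,\ j \in \Z).
\end{equation*}
Conversely, this formula defines an $N$-linear map $\varphi_v$ for any $T$-unipotent $v$, because $z^jT^{-j}v$ is fixed by $N_j$ and is the sum of the translates of $z^{j+1}T^{-j-1}v$ by $N_j/N_{j+1}$.
As $z\varphi_v=\varphi_{Tv}$, the map $\varphi_v$ is $z$-unipotent.
Finally, $\varphi_v$ is fixed by the open subgroup of elements of $M$ which normalise $N_0$ and fix $v$.
\end{proof}

\begin{prop} \label{prop:adj}
Let $\pi$ be a representation of $G$ and $\rho$ be a representation of $M$ all of whose vectors are $z$-unipotent.
There are natural isomorphisms
\begin{equation*}
\Hom_G(\IndQ(\rho),\pi) \iso \Hom_Q(\Cc(N,\rho),\pi) \iso \Hom_M(\rho,\Ou_Q(\pi)),
\end{equation*}
the first being restriction.
\end{prop}

\begin{proof}
The second isomorphism comes from $\Cc(N,\rho)=\Cc(N,R) \otimes_R \rho$.
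For the first, we must extend a $Q$-linear map $\psi : \Cc(N,\rho) \to \pi$ uniquely to a $G$-linear map.

Let $x \in \rho$.
The vectors $z^{-j}x$ span a finitely generated $R$-module, so one open subgroup of $G$ fixes all the $[N_0,z^{-j}x]$ and their images under $\psi$.
Now $[N_j,x]=z^j[N_0,z^{-j}x]$ and $z^{-1}$ contracts $\bar N$.
Hence any given compact subset of $\bar N$ fixes both $[N_j,x]$ and $\psi([N_j,x])$ once $j$ is large.

We claim that
\begin{equation} \label{local}
\psi(gf)=g\psi(f) \quad \text{if $g \in G$ and both $f$ and $gf$ are supported in $\Omega$.}
\end{equation}
Splitting $f$ according to its values, we may suppose that $f=[C,x]$ with $gC \subseteq Q\bar N$.
Then $gC \subseteq Q\bar C$ for a compact subset $\bar C$ of $\bar N$.
For $j$ large, write $C=\bigsqcup_a n_aN_j$ and choose $q_a \in Q$ with $gn_a \in q_a\bar C$.
The previous paragraph gives $gf=\sum_a q_a[N_j,x]$ and $g\psi(f)=\sum_a q_a\psi([N_j,x])$, whence \eqref{local}.

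Choose a finite partition of $G/\bar Q$ into compact open sets $\Omega_b \subseteq h_b\Omega$ with $h_b \in G$, and put
\begin{equation*}
\tilde\psi(f) \coloneqq \sum_b h_b\psi(h_b^{-1}(1_{\Omega_b}f)) \qquad (f \in \IndQ(\rho)).
\end{equation*}
Applying \eqref{local} to each term shows that $\tilde\psi(gf)=g\psi(f)$ for all $g \in G$ and $f \in \Cc(N,\rho)$.
These elements $gf$ span $\IndQ(\rho)$, so $\tilde\psi$ is $G$-linear and is the only $G$-linear extension of $\psi$.
\end{proof}

\section{Bruhat filtration} \label{sec:Bruhat}

No hypothesis on $R$ is needed here either.
The results of this section go back to Große-Klönne and Ly (\cite{GK,Ly}; see also \cite[§~7]{AHV}).

The compact space $Y \coloneqq G/\bar B$ is the disjoint union of the $U_B$-orbits $Y_w \coloneqq Bw\bar B/\bar B$, and the closure of $Y_w$ is contained in $\bigcup_{w' \geq w} Y_{w'}$.
Let $\Theta \subseteq W$ be a lower set for the Bruhat order.
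Then $Y_\Theta \coloneqq \bigcup_{w \in \Theta} Y_w$ is open, and $Y_w$ is closed in $Y_\Theta$ when $w$ is maximal in $\Theta$.
For $J \subseteq \Delta$, let $\Fc_J(\Theta) \subseteq \Ci(Y,\Z)$ be the group of functions which factor through $G/\bar P_J$ and vanish outside $Y_\Theta$.
Put
\begin{equation*}
D(w) \coloneqq \{\alpha \in \Delta \mid ws_\alpha<w\}=\{\alpha \in \Delta \mid w\alpha<0\}.
\end{equation*}

\begin{lemm} \label{lemm:basis}
There are free abelian subgroups $E_w \subseteq \Ci(Y,\Z)$, for $w \in W$, such that restriction to $Y_w$ is an isomorphism $E_w \iso \Cc(Y_w,\Z)$ and, for all $J$ and all lower sets $\Theta$,
\begin{equation*}
\Fc_J(\Theta)=\bigoplus_{w \in \Theta,\ D(w) \supseteq J} E_w.
\end{equation*}
\end{lemm}

\begin{proof}
To define $E_w$, take $J=D(w)$ and $\Theta=\{w' \mid w' \leq w\}$.
This set is stable under right multiplication by $s_\alpha$ for $\alpha \in J$, so $Y_\Theta$ is the preimage of an open subset $Y'$ of $G/\bar P_J$.
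Since $w$ makes the roots in $J$ negative, $w\bar B$ and $w\bar P_J$ have the same stabiliser in $U_B$.
The proper map $Y_\Theta \to Y'$ is thus injective on the closed subset $Y_w$, and embeds it as a closed subset of $Y'$.
It follows that restriction $\Fc_J(\Theta)=\Cc(Y',\Z) \to \Cc(Y_w,\Z)$ is surjective.
Its target is free, being the union of a sequence of free groups of finite rank, each a direct summand of the next.
Let $E_w$ be the image of a section.

Now let $J$ and $\Theta \neq \emptyset$ be arbitrary, and let $w$ be maximal in $\Theta$.
Restriction $\Fc_J(\Theta) \to \Cc(Y_w,\Z)$ has kernel $\Fc_J(\Theta \setminus \{w\})$.
If $J \subseteq D(w)$, then $E_w$ is a complement to this kernel.
Otherwise $ws_\alpha>w$ for some $\alpha \in J$.
In that case the restriction map is zero, because $ws_\alpha \notin \Theta$ while $Y_w$ and $Y_{ws_\alpha}$ have the same image in $G/\bar P_J$.
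The formula follows by removing the elements of $\Theta$ one at a time.
\end{proof}

In particular $\StQ(\Z) \simeq \bigoplus_{D(w)=\Delta_M} E_w$ is free, and it is non-zero since the longest element of $W_M$ contributes.
For a representation $\sigma$ of $G/H$, the map $f \otimes x \mapsto (g \mapsto f(g)g^{-1}x)$ identifies $\Ci(G/\bar Q',\Z) \otimes_\Z \sigma$ with $\Ind_{\bar Q'}^G(\sigma)$ for all $Q' \supseteq Q$.
Hence $\StQ(\sigma) \simeq \StQ(\Z) \otimes_\Z \sigma$, and $\StQ$ is exact and commutes with base change.

For $Q'=M'N' \supseteq Q$, we identify $\IndQ$ with $\Ind_{\bar Q'}^G \Ind_{M' \cap \bar Q}^{M'}$.
We let $\St^{M'}(\sigma)$ be the quotient of $\Ind_{M' \cap \bar Q}^{M'}(\sigma)$ by the sum of the $\Ind_{M' \cap \bar Q_\alpha}^{M'}(\sigma)$ for $\alpha \in \Delta_{M'} \setminus \Delta_M$.
Note that $\St^M(\sigma)=\sigma$.

\begin{coro} \label{coro:Fil}
The restriction of $\pr_\sigma$ to $\Cc(N',\Ind_{M' \cap \bar Q}^{M'}(\sigma))$ induces a $Q'$-linear injection
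\begin{equation*}
\Cc(N',\St^{M'}(\sigma)) \hookrightarrow \StQ(\sigma).
\end{equation*}
Its cokernel has a finite $B$-stable filtration whose graded pieces are the $\Cc(Y_w,\Z) \otimes_\Z \sigma$ with $D(w)=\Delta_M$ and $w \notin W_{M'}$.
\end{coro}

\begin{proof}
Put $J \coloneqq \Delta_M$.
By Lemma \ref{lemm:basis}, the image of $\Fc_J(\Theta)$ in $\StQ(\Z)$ is
\begin{equation*}
\Fil^\Theta \coloneqq \Fc_J(\Theta) \Big/ \sum_{\alpha \notin J} \Fc_{J \cup \{\alpha\}}(\Theta) \simeq \bigoplus_{w \in \Theta,\ D(w)=J} E_w.
\end{equation*}
It is $B$-stable and is a direct summand over $\Z$, so $\Fil^\Theta \otimes_\Z \sigma$ embeds in $\StQ(\sigma)$.
For $\Theta=W_{M'}$ we have $Y_\Theta=N'\bar Q'/\bar B \simeq N' \times M'/(M' \cap \bar B)$, and the terms with $\alpha \notin \Delta_{M'}$ vanish because $D(w) \subseteq \Delta_{M'}$ for $w \in W_{M'}$.
Thus $\Fil^{W_{M'}} \otimes_\Z \sigma=\Cc(N',\St^{M'}(\sigma))$.
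Now pass from $W_{M'}$ to $W$ through lower sets, adding one element $w$ at each step.
If $D(w) \neq J$, then $\Fil^\Theta$ does not change.
If $D(w)=J$, then restriction to $Y_w$ identifies the new graded piece with $\Cc(Y_w,\Z)$.
\end{proof}

For $w \in W$, set $d_Q(w) \coloneqq |\{\beta \in \Phi_N \mid w^{-1}\beta<0\}|$.
The stabiliser of $w\bar B$ in $N$ is the product of the groups $U_\beta$ for these $d_Q(w)$ roots.

\begin{lemm} \label{lemm:roots}
If $w \notin W_M$, then $d_Q(w) \geq 1$.
If moreover $D(w)=\Delta_M$, then $d_Q(w) \geq 2$.
\end{lemm}

\begin{proof}
Write $w=w_1w_2$ with $w_1 \in W_M$ and $w_2$ the shortest element of $W_Mw$.
As $w_1$ permutes $\Phi_N$ and $w_2^{-1}\Phi_M^+ \subseteq \Phi^+$, we have $d_Q(w)=\ell(w_2) \geq 1$.
If equality holds, then $w_2=s_\alpha$ with $\alpha \in \Delta \setminus \Delta_M$, and $w\alpha=-w_1\alpha<0$, so that $\alpha \in D(w)$.
\end{proof}

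\section{Corestriction}

In this section $p^e=0$ in $R$, and $X$ is an $R$-module on which all groups act trivially.
For $p$-adic Lie groups, the next lemma is a familiar consequence of Poincaré duality (see \cite[§~I.4.5]{Ser}).
In degrees $0$ and $1$ one can argue directly, and this covers local fields of characteristic $p$ as well.

\begin{lemm} \label{lemm:cor}
Let $\Sigma$ be a pro-$p$ group.
Suppose either that $i=0$ and $\Sigma$ is infinite, or that $i=1$ and $\Sigma$ has a closed central subgroup $C$ with $C$ and $\Sigma/C$ both infinite.
Then $\cor : \Hr^i(\Sigma',X) \to \Hr^i(\Sigma,X)$ is zero for every small enough open subgroup $\Sigma'$.
\end{lemm}

\begin{proof}
By transitivity it suffices to find one such $\Sigma'$.
For $i=0$, corestriction is multiplication by the index, which can be made divisible by $p^e$.

For $i=1$, choose an open subgroup $\Sigma_1$ with $[C\Sigma_1:\Sigma_1] \geq p^e$, and then an open subgroup $\Sigma'$ of $\Sigma_1$ containing $C \cap \Sigma_1$ with $[\Sigma_1:\Sigma'] \geq p^e$.
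Let $\chi : \Sigma' \to X$ be a continuous homomorphism and $\chi_1$ be its corestriction to $\Sigma_1$, that is, its composite with the transfer.
An element $c \in C \cap \Sigma_1$ is central, so $\chi_1(c)=[\Sigma_1:\Sigma']\chi(c)=0$.
Therefore $\chi_1$ is the restriction of a continuous homomorphism $\chi_2 : C\Sigma_1 \to X$.
Its corestriction to $C\Sigma_1$ is then $[C\Sigma_1:\Sigma_1]\chi_2=0$.
\end{proof}

Nilpotence statements of the following kind are due to Hauseux, who obtains them in arbitrary degree by dévissage of unipotent groups (\cite{JH,JHD} in characteristic $0$ and \cite{JHE} in characteristic $p$).

\begin{prop} \label{prop:nil}
Let $w \in W$ and $i \in \{0,1\}$.
If $i<d_Q(w)$, then $T$ is locally nilpotent on $\Hr^i(N_0,\Cc(Y_w,X))$.
\end{prop}

\begin{proof}
Put $y \coloneqq w\bar B$, and indicate stabilisers of $y$ by a subscript.
Every compact open subgroup $\Sigma$ of $N_y$ satisfies the hypothesis of Lemma \ref{lemm:cor}.
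Indeed, root subgroups are not discrete, which settles the case $i=0$.
If $i=1$, let $\gamma$ have maximal height among the roots, reduced or not, occurring in $N_y$.
Then $U_\gamma$ is central in $N_y$ by the commutator relations, and $N_y$ contains another root subgroup meeting it trivially because $d_Q(w) \geq 2$.
So we can take $C=\Sigma \cap U_\gamma$.

A cocycle on $N_0$ has finitely many values.
Any given class therefore comes from $\Hr^i(N_0,V)$, where $V \coloneqq \Ci(\Gamma y,X)$ for some compact open subgroup $\Gamma \supseteq N_0$ of $U_B$ with $z\Gamma z^{-1} \subseteq \Gamma$.
As $z$ fixes $y$, we have $zV \subseteq V$.
Since $N \cap \Gamma$ is normal in $\Gamma$, the group $N_0$ has arbitrarily small open subgroups which are normal in $\Gamma$.
By Lemma \ref{lemm:cor} we can choose two of them, $K' \subseteq K$, such that $\cor : \Hr^i(K'_y,X) \to \Hr^i(K_y,X)$ is zero.
It suffices to show that
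\begin{equation} \label{corV}
\cor_{K'}^K : \Hr^i(K',V) \to \Hr^i(K,V)
\end{equation}
is zero, because the endomorphism $T^j$ of $\Hr^i(N_0,V)$ factors through \eqref{corV} as soon as $N_j \subseteq K'$.

Let $\ev : \Hr^i(K,V) \to \Hr^i(K_y,X)$ be restriction to $K_y$ followed by evaluation at $y$, and likewise for $K'$.
For $c \in \Hr^i(K',V)$, the double coset formula (\cite[§~I.5]{NSW}) gives
\begin{equation*}
\ev(\cor_{K'}^K c)=\sum_{g \in K_y \backslash K/K'} \cor_{K'_y}^{K_y}(\ev(gc))=0.
\end{equation*}
The map \eqref{corV} is $\Gamma$-equivariant, so a class $b$ in its image satisfies $\ev(gb)=0$ for all $g \in \Gamma$.
By Shapiro's lemma, this says that $b$ has zero image in $\Hr^i(K,\Ci(O,X))$ for every $K$-orbit $O \subseteq \Gamma y$.
Cohomology commutes with filtered colimits, so the same holds with $O$ replaced by some $K$-stable compact open neighbourhood of $O$.
Finitely many of these neighbourhoods cover $\Gamma y$.
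Making them disjoint decomposes $V$ into a direct sum in which every component of $b$ is zero.
\end{proof}

\section{Generalised Steinberg representations}

We continue to suppose $p$ nilpotent in $R$.

\begin{prop} \label{prop:OrdSt}
Let $\sigma$ be a representation of $G/H$.
\begin{enumerate}
\item Let $Q'=M'N' \supseteq Q$, and let $N'_0$ and $T'$ be attached to $Q'$ as in Section \ref{sec:Ord}.
For every $v \in \StQ(\sigma)^{N'_0}$, the vector $T'^jv$ is fixed by $T'$ when $j$ is large.
Moreover, the morphism adjoint to $\pr_\sigma$ under Proposition \ref{prop:adj} induces an isomorphism
\begin{equation*}
\St^{M'}(\sigma) \iso \Ou_{Q'}(\StQ(\sigma)).
\end{equation*}
\item The operator $T$ is locally nilpotent on $\Hr^1(N_0,\StQ(\sigma))$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $z' \coloneqq z_{Q'}$.
Both $N'$ and $z'$ act trivially on $\sigma$.
As representations of $N'\langle z' \rangle$, the graded pieces of Corollary \ref{coro:Fil} are therefore of the form $\Cc(Y_w,X)$, with $X$ the module underlying $\sigma$.
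By Lemma \ref{lemm:roots}, Proposition \ref{prop:nil} applies to them for $Q'$ in degree $0$, and also in degree $1$ when $Q'=Q$.
In these degrees, the long exact sequences show that $T'$ is locally nilpotent on the $N'_0$-cohomology of the cokernel in Corollary \ref{coro:Fil}.

This proves (ii), because $\Cc(N,\sigma)=\bigoplus_{n \in N_0 \backslash N} \Ci(N_0n,\sigma)$ is a direct sum of coinduced $N_0$-modules and so has trivial $\Hr^1$.

For (i), note that $z'$ acts trivially on $\Ind_{M' \cap \bar Q}^{M'}(\sigma)$, being central in $M'$ and trivial on $\sigma$.
A power of $T'$ sends $v$ into $\Cc(N',\St^{M'}(\sigma))^{N'_0}$.
That module is spanned by the $[N'_0n,x]$ with $n \in N'$ and $x \in \St^{M'}(\sigma)$, and
\begin{equation*}
T'^j[N'_0n,x]=[N'_0z'^jnz'^{-j},x].
\end{equation*}
So for $j$ large, $T'^jv$ has the form $[N'_0,x]$, and it is fixed by $T'$.
If $v$ is $T'$-unipotent, then $v=[N'_0,x]$, since $T'$ is injective on unipotent vectors.
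Lemma \ref{lemm:ev} now gives the isomorphism.
\end{proof}

\begin{coro} \label{coro:FF}
If $p$ is nilpotent in $R$, then $\StQ$ is fully faithful on $\Mod_{L/(L \cap H)}^\infty(R)$.
\end{coro}

\begin{proof}
Composition with $\pr_{\sigma'}$, followed by Propositions \ref{prop:adj} and \ref{prop:OrdSt} (i) for $Q'=Q$, gives an injection
\begin{equation*}
\Hom_G(\StQ(\sigma'),\StQ(\sigma)) \hookrightarrow \Hom_G(\IndQ(\sigma'),\StQ(\sigma)) \simeq \Hom_M(\sigma',\sigma).
\end{equation*}
The last module is $\Hom_{G/H}(\sigma',\sigma)$, and by naturality the injection sends $\StQ(\phi)$ to $\phi$.
It is therefore inverse to $\phi \mapsto \StQ(\phi)$.
\end{proof}

\section{Extensions}

We come to the main result.

\begin{prop} \label{prop:Ext}
Suppose that $p$ is nilpotent in $R$.
For all smooth $R$-representations $\sigma,\sigma'$ of $L/(L \cap H)$, the $R$-linear map
\begin{equation*}
\Ext_{L/(L \cap H)}^1(\sigma',\sigma) \to \Ext_G^1(\StQ(\sigma'),\StQ(\sigma))
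\end{equation*}
induced by the exact functor $\StQ$ is bijective.
\end{prop}

\begin{proof}
By Corollary \ref{coro:FF}, a splitting of the image of an extension comes from a splitting of that extension, so the map is injective.
For surjectivity, consider an exact sequence in $\Mod_G^\infty(R)$
\begin{equation} \label{extpi}
0 \to \StQ(\sigma) \to \pi \to \StQ(\sigma') \to 0.
\end{equation}

We first construct an extension of $\sigma'$ by $\sigma$.
Put $\eta \coloneqq \Ou_Q(\pi)$.
By Proposition \ref{prop:OrdSt} (i), applying $\Ou_Q$ to \eqref{extpi} gives a sequence of representations of $M$
\begin{equation} \label{exteta}
0 \to \sigma \to \eta \to \sigma' \to 0,
\end{equation}
exact except possibly on the right.
Under Lemma \ref{lemm:ev}, an element of $\sigma'$ corresponds to a $T$-fixed vector $v' \in \StQ(\sigma')^{N_0}$.
The image of $v'$ in $\Hr^1(N_0,\StQ(\sigma))$ is $T$-fixed, hence zero by Proposition \ref{prop:OrdSt} (ii).
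So $v'$ lifts to some $v \in \pi^{N_0}$.
Then $(T-1)v$ lies in $\StQ(\sigma)^{N_0}$, and Proposition \ref{prop:OrdSt} (i) gives $(T-1)^2T^jv=0$ for $j$ large.
Thus $T^jv$ is a $T$-unipotent lift of $v'$, and \eqref{exteta} is exact.

Let $\psi : \IndQ(\eta) \to \pi$ be adjoint to the identity of $\eta$.
Naturality of the adjunction makes the following diagram commute:
\begin{equation} \label{diagG}
\begin{tikzcd}
0 \rar & \IndQ(\sigma) \dar{\pr_\sigma} \rar & \IndQ(\eta) \dar{\psi} \rar & \IndQ(\sigma') \dar{\pr_{\sigma'}} \rar & 0 \\
0 \rar & \StQ(\sigma) \rar & \pi \rar & \StQ(\sigma') \rar & 0.
\end{tikzcd}
\end{equation}

Next, fix $\alpha \in \Delta \setminus \Delta_M$ and write $\ia \coloneqq \Ind_{M_\alpha \cap \bar Q}^{M_\alpha}$, so that $\IndQ=\Ind_{\bar Q_\alpha}^G \circ\, \ia$ and $\St^{M_\alpha}(\sigma)=\ia(\sigma)/\sigma$.
As $z_{Q_\alpha} \in H$, the operator $(z_{Q_\alpha}-1)^2$ kills $\eta$.
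It also kills $\ia(\eta)$, because $z_{Q_\alpha}$ is central in $M_\alpha$.
Propositions \ref{prop:adj} and \ref{prop:OrdSt} (i) for $Q_\alpha$ therefore turn \eqref{diagG} into a commutative diagram of representations of $M_\alpha$ with exact rows
\begin{equation*}
\begin{tikzcd}
0 \rar & \ia(\sigma) \dar[two heads] \rar & \ia(\eta) \dar{\psi_\alpha} \rar & \ia(\sigma') \dar[two heads] \rar & 0 \\
0 \rar & \ia(\sigma)/\sigma \rar & \Ou_{Q_\alpha}(\pi) \rar & \ia(\sigma')/\sigma' &
\end{tikzcd}
\end{equation*}
whose outer vertical arrows are the quotient maps.
With $\eta_\alpha \coloneqq \ker\psi_\alpha$, the snake lemma gives an exact sequence of representations of $M_\alpha$
\begin{equation*}
0 \to \sigma \to \eta_\alpha \to \sigma' \to 0.
\end{equation*}
Evaluation at $1$ is an $M$-linear map $\eta_\alpha \to \eta$ inducing the identity on $\sigma$ and on $\sigma'$, so it is an isomorphism.
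This extends the action of $M$ on \eqref{exteta} to $M_\alpha$.
The inclusion $\eta \simeq \eta_\alpha \subseteq \ia(\eta)$ is then the canonical one, $x \mapsto (m \mapsto m^{-1}x)$, since $f(m)=(m^{-1}f)(1)$ for $f \in \eta_\alpha$.
Moreover $\psi$ vanishes on $\Ind_{\bar Q_\alpha}^G(\eta_\alpha)$, because its adjoint $\psi_\alpha$ vanishes on $\eta_\alpha$.

By Lemma \ref{lemm:glue}, the actions obtained for the various $\alpha$ make \eqref{exteta} into an exact sequence of representations of $G/H$.
We have just seen that $\psi$ kills every $\Ind_{\bar Q_\alpha}^G(\eta)$, so it factors through a morphism $\StQ(\eta) \to \pi$.
By \eqref{diagG}, this morphism induces the identity on $\StQ(\sigma)$ and on $\StQ(\sigma')$.
Hence the class of \eqref{extpi} is the image of the class of \eqref{exteta}.
\end{proof}

\section{\texorpdfstring{$I$-adically continuous representations}{I-adically continuous representations}}

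The last two sections draw the formal consequences, along the lines of \cite{HSS}.
Here $R$ is any commutative ring and $I$ is a finitely generated ideal.
An $R[G]$-module $\pi$ is called $I$-adically continuous if $\pi \iso \varprojlim_n \pi/I^n\pi$ and each $\pi/I^n\pi$ is smooth.

If $(X_n)_{n \geq 1}$ is a system of $R/I^n$-modules with isomorphisms $X_{n+1}/I^nX_{n+1} \iso X_n$, then its limit $X$ satisfies $X/I^nX \iso X_n$ for all $n$ (\cite[Theorem 2.8]{Yek}).
So $I$-adically continuous representations are equivalent to such systems of smooth representations.
Since $\StQ$ commutes with base change, it acts termwise on these systems.
In other words, it extends to $I$-adically continuous representations by $\StQ(\sigma) \coloneqq \varprojlim_n \StQ(\sigma/I^n\sigma)$.

\begin{prop} \label{prop:cont}
Suppose that $p$ is nilpotent in $R/I$.
Then $\StQ$ is fully faithful on $I$-adically continuous representations of $L/(L \cap H)$.
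An $I$-adically continuous representation $\pi$ of $G$ is in its essential image if each $\pi/I^n\pi$ is in the essential image of $\StQ$ over $R/I^n$.
\end{prop}

\begin{proof}
Corollary \ref{coro:FF} holds over every $R/I^n$, so $\StQ$ is fully faithful on systems.
If $\pi/I^n\pi \simeq \StQ(\sigma_n)$ for all $n$, the same corollary shows that the transition isomorphisms of $\pi$ come from isomorphisms $\sigma_{n+1}/I^n\sigma_{n+1} \iso \sigma_n$.
Then $\pi \simeq \StQ(\varprojlim_n \sigma_n)$.
\end{proof}

\section{Deformations}

Let $\Oc$ be the ring of integers of a finite extension of $\Q_p$, with residue field $k$.
Let $(A,\mf)$ be a complete noetherian local $\Oc$-algebra with residue field $k$; the artinian case is included.
By a lift over $A$ of a smooth $k$-representation $\bar\pi$ we mean an $\mf$-adically continuous representation $\pi$, with $\pi/\mf^n\pi$ free over $A/\mf^n$ for all $n$, together with an isomorphism $\pi/\mf\pi \simeq \bar\pi$.
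Isomorphism classes of lifts form a set $\Def_{\bar\pi}(A)$, functorial in $A$ by completed base change.

\begin{prop} \label{prop:Def}
Let $\bar\sigma$ be any smooth $k$-representation of $L/(L \cap H)$, deformed as a representation of that group, and let $\bar\pi \coloneqq \StQ(\bar\sigma)$.
Then $\StQ$ induces a bijection $\Def_{\bar\sigma}(A) \iso \Def_{\bar\pi}(A)$, natural in $A$.
\end{prop}

\begin{proof}
The map is defined and natural because $\StQ(\Z)$ is free and $\StQ$ commutes with base change.
It is injective by full faithfulness over $A$ and over $k$.

Let $\pi$ be a lift of $\bar\pi$.
Tensoring a composition series of $A/\mf^n$ with the free module $\pi/\mf^n\pi$ exhibits the latter as a finite successive extension of copies of $\bar\pi$.
By Proposition \ref{prop:Ext} over $A/\mf^n$, it lies in the essential image of $\StQ$.
Proposition \ref{prop:cont} then gives $\pi \simeq \StQ(\sigma)$ for some $\sigma$.
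As a module over the local ring $A/\mf^n$, the quotient $\sigma/\mf^n\sigma$ is a direct summand of $\pi/\mf^n\pi$, so it is free.
Finally, the isomorphism $\pi/\mf\pi \simeq \bar\pi$ comes from an isomorphism $\sigma/\mf\sigma \simeq \bar\sigma$ by Corollary \ref{coro:FF}.
\end{proof}

\begin{coro}
On artinian rings, $\Def_{\bar\sigma}$ is pro-representable if and only if $\Def_{\bar\pi}$ is, and the universal deformation rings are then isomorphic.
If $\bar\sigma$ has a universal deformation over a noetherian ring, its image under $\StQ$ is a universal deformation of $\bar\pi$.
\end{coro}

\end{document}
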